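\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\begin{center}
\LARGE An Explicit Indecomposable Continuum with\\ Exactly One Strong Non-Cut Point
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of Anderson's theorem that an indecomposable continuum can have
exactly one strong non-cut point. We begin with the space of $\omega_1$-sequences in which
every pair of terms lies on a fixed square wave. Gluing together two constant sequences
produces the example. The proof uses no transfinite recursion and no earlier results about
composants.
\end{abstract}

\section{Introduction}

An indecomposable metric continuum has no strong non-cut points. Whichever point we delete,
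two of the remaining points lie in different composants, and only the whole continuum joins
them. This argument breaks down for \emph{Bellamy continua}, the indecomposable continua
with a single composant. Anderson \cite{A1} showed that the conclusion breaks down too:
some Bellamy continuum has exactly one strong non-cut point.

Anderson's proof is a recursion of length $\omega_1$. Each successor stage splices pieces
of the previous continuum into a buckethandle. Hereditary unicoherence, a \emph{tail} with
seven properties, and several conditions on the bonding maps are carried through the
successor and limit stages. A theorem of Bellamy \cite{B} then identifies the composants of
the limit. Here we replace the recursion by the formula
\[
X=\big\{x\in[0,\infty]^{\omega_1}: x_\beta\in F(x_\alpha)
\text{ whenever }\beta<\alpha\big\},
\]
where $F$ is the set-valued function in Figure \ref{wave}. With finitely many coordinates
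the same formula gives a compactification of a ray. What we need about $X$ follows from
this by compactness and the pigeonhole principle.

Several ideas come from earlier work. Using $\omega_1$ to get two composants, and then
gluing them at a point, is due to Bellamy \cite{B}. Our finite stages resemble the
$\sin(1/x)$-like stages in Anderson's adaptation \cite{A2} of a construction of Smith
\cite{S}. The continua $K_n$ below, which grow at both ends and exhaust all but one point
of a composant, play the role of the tail in \cite{A1}. Claim \ref{forced}(b) has
counterparts in \cite{A1,A2}, and we locate the weak cut points in the same way as
\cite{A1}. Spaces defined by formulas like ours are called generalised inverse limits or
Mahavier products \cite{CR,IM}. They are studied over long linear orders in \cite{CV,V} for
idempotent $F$, which ours is not. Our contribution is that one fixed relation, imposed on
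all pairs of coordinates, does the work of the whole recursion.

\section{Terminology and Notation}

A \emph{continuum} is a nonempty compact connected Hausdorff space. A nondegenerate
continuum is \emph{indecomposable} if no two proper subcontinua cover it. The
\emph{composant} of a point consists of the points that share a proper subcontinuum with it.
A point $b$ of a continuum $Y$ is a \emph{strong non-cut point} if any two points of $Y-b$
lie in a subcontinuum that misses $b$. Otherwise $b$ is a \emph{weak cut point}.
A \emph{ray} is a space homeomorphic to $[0,\infty)$.

We use two textbook facts about a compact Hausdorff space \cite[Section 6.1]{E}.
\begin{enumerate}[label=(\Roman*)]
\item A downward directed family of subcontinua has a continuum as its intersection.
\item Each component is the intersection of the clopen sets that contain it.
\end{enumerate}

Let $I$ be the arc $[0,\infty]$. For integers $n\ge1$ put $h_n=n$ if $n$ is odd and
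$h_n=1/n$ if $n$ is even. For $n\ge2$ let $J_n$ be the closed interval with endpoints
$h_{n-1}$ and $h_n$. Thus
\[
J_2=[\tfrac12,1],\qquad J_3=[\tfrac12,3],\qquad J_4=[\tfrac14,3],\qquad
J_5=[\tfrac14,5],\qquad\ldots
\]
is an increasing sequence with union $(0,\infty)$. For $t\in I$ define
\[
F(t)=\begin{cases}
\{t\} & \text{if } 0\le t\le 1,\\
\{h_n\} & \text{if } n<t<n+1 \text{ for an integer } n\ge 1,\\
J_n & \text{if } t=n \text{ for an integer } n\ge 2,\\
I & \text{if } t=\infty.
\end{cases}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.65]
\draw[gray] (0,6)--(0,0)--(9,0);
\draw[very thick] (0,0)--(1,1)--(2,1)--(2,0.5)--(3,0.5)--(3,3)--(4,3)--(4,0.25)
  --(5,0.25)--(5,5)--(6,5)--(6,0.167)--(7,0.167);
\draw[very thick] (9,0)--(9,6);
\node at (7.8,3) {$\cdots$};
\foreach \x in {0,...,7} \node[below] at (\x,0) {$\x$};
\foreach \y in {1,3,5} \node[left] at (0,\y) {$\y$};
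\node[below] at (9,0) {$\infty$};
\node[left] at (0,6) {$\infty$};
\end{tikzpicture}
\caption{The graph of $F$.}\label{wave}
\end{figure}

The function $F$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The graph $\{(t,s):s\in F(t)\}$ is closed in $I^2$.
\item $F(t)\subset[0,t]$ for all $t$.
\item $t\in F(t)$ if $t\le 1$, if $t$ is some $h_n$, or if $t=\infty$.
\item $F(t)\subset J_n$ for all $t\in J_n$.
\end{enumerate}
The first three are read off the definition, as is (4) when $t\le1$. If $t\in J_n$ and
$t>1$ then $t\le n$, so $F(t)\subset J_{\lceil t\rceil}\subset J_n$.

We identify each ordinal with its set of predecessors. For nonempty $S\subset\omega_1$ and
$n\ge2$ put
\[
X(S)=\big\{x\in I^S: x_\beta\in F(x_\alpha)\text{ for all }\beta<\alpha\text{ in }S\big\},
\qquad K_n(S)=X(S)\cap (J_n)^S.
\]
These sets are compact by (1), and their elements are nondecreasing sequences by (2).
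Write $\hat t$ for the constant sequence with value $t$, on whichever index set is under
discussion. Then $\hat t\in X(S)$ for each $t$ listed in (3). For nonempty $T\subset S$ the
restriction map $\pi_T$ sends $X(S)$ into $X(T)$ and $K_n(S)$ into $K_n(T)$.

\section{The Finite Stage}

In this section $S\subset\omega_1$ is finite and nonempty. Let $R(S)$ be the open subset of
$X(S)$ on which the last coordinate is finite. By (4) we have
\begin{equation}
K_n(S)=\{x\in X(S): x_{\max S}\in J_n\}. \tag{$*$}
\end{equation}
Only $\hat0$ has last coordinate $0$, so the sets $K_n(S)$ increase to $R(S)-\hat0$.

\begin{claim}\label{finite}
$R(S)$ is a dense ray in $X(S)$, and $K_n(S)$ is its subarc with endpoints $\hat h_{n-1}$
and $\hat h_n$. In particular $X(S)$ and $K_n(S)$ are continua.
\end{claim}

\begin{proof}
When $S$ is a singleton the three sets are $[0,\infty)$, $I$ and $J_n$. Assume the claim
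for $S$ and let $T=S\cup\{\alpha\}$ with $\alpha>\max S$. Then $X(T)$ consists of the pairs
$(y,t)$ with $t\in I$ and $y\in X(S)\cap F(t)^S$. Hence $X(T)-R(T)=X(S)\times\{\infty\}$,
while $R(T)$ is the union of the arcs
\[
\{(\hat t,t):0\le t\le1\},\quad \{\hat h_1\}\times[1,2],\quad K_2(S)\times\{2\},\quad
\{\hat h_2\}\times[2,3],\quad K_3(S)\times\{3\},\quad\ldots
\]
By the claim for $S$, each arc in this list ends where the next begins, and there are no
other intersections. Only finitely many of the arcs meet each open set $\{t<m\}$ with $m$
finite. So $R(T)$ is a ray, and the coordinate $t$ is nondecreasing along it.

Write $J_n=[p,q]$. By $(*)$ the set $K_n(T)$ is the subarc of $R(T)$ from the first point
with $t=p$ to the last point with $t=q$. The former is $(\hat p,p)$ because $p<1$. The
latter is $(\hat h_q,q)=(\hat q,q)$ because $q$ is an odd integer. These are the required
endpoints.

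Finally, if $y\in R(S)-\hat0$ then $(y,n)\in K_n(S)\times\{n\}\subset R(T)$ for all large
$n$. So $(y,\infty)$ is in the closure of $R(T)$. Such points $y$ are dense in $X(S)$, and
therefore $R(T)$ is dense in $X(T)$.
\end{proof}

The following familiar property of compactified rays now applies to $R(S)\subset X(S)$.

\begin{lemma}\label{ray}
Let $R$ be a dense open ray in a continuum $Z$, and let $L\subset Z$ be a subcontinuum.
\begin{enumerate}[label=(\alph*)]
\item If $L$ contains two points of $R$, it contains the subarc of $R$ between them.
\item If $L$ meets both $R$ and $Z-R$, it contains $Z-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $R$ with $[0,\infty)$. For $0<s<\infty$ the set $[0,s)$ is open in $Z$ and has
closure $[0,s]$. So if $L$ meets both $[0,s)$ and its complement then $s\in L$. This gives
(a). In case (b) it shows $[r,\infty)\subset L$ for any $r\in L\cap R$. The closed set
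$[0,r]\cup L$ then contains $R$, and so equals $Z$.
\end{proof}

\section{The Limit Stage}

We now pass from finite index sets to arbitrary ones in a single step.

\begin{claim}\label{connected}
$X(S)$ and $K_n(S)$ are continua for every nonempty $S\subset\omega_1$.
\end{claim}

\begin{proof}
With $T$ ranging over the finite nonempty subsets of $S$, we have
\[
X(S)=\bigcap_T \big(X(T)\times I^{S-T}\big),\qquad
K_n(S)=\bigcap_T \big(K_n(T)\times (J_n)^{S-T}\big).
\]
The terms shrink as $T$ grows, and they are continua by Claim \ref{finite}. Apply (I).
\end{proof}

Put $X=X(\omega_1)$ and $K_n=K_n(\omega_1)$. Letting $\alpha$ range over
$0<\alpha<\omega_1$, define
\[
D_\alpha=\{x\in X:x_\alpha=\infty\},\qquad D=\bigcup_\alpha D_\alpha,\qquad C=X-D.
\]
The points of $X$ are nondecreasing and $F(\infty)=I$, so
$D_\alpha=X(\alpha)\times\{\infty\}^{\omega_1-\alpha}$. Thus the $D_\alpha$ form an
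increasing chain of nondegenerate continua. Every point of $X$ agrees below $\alpha$ with a
point of $D_\alpha$, so $D$ is dense in $X$. The next claim is the reason for using
$\omega_1$.

\begin{claim}\label{union}
$C-\hat0$ is the union of the chain $K_2\subset K_3\subset\cdots$.
\end{claim}

\begin{proof}
Each $K_n$ lies in $C-\hat0$ since $J_n\subset(0,\infty)$. Conversely let $x\in C-\hat0$.
As $x$ is nondecreasing, $0<x_\alpha<\infty$ for all large $\alpha$. So a single $J_n$
contains $x_\alpha$ for uncountably many $\alpha$. Every $\beta<\omega_1$ precedes one of
these $\alpha$, and then $x_\beta\in F(x_\alpha)\subset J_n$ by (4).
\end{proof}

\begin{claim}\label{forced}
Let $L\subset X$ be a subcontinuum.
\begin{enumerate}[label=(\alph*)]
\item If $L$ contains $\hat h_{n-1}$ and $\hat h_n$ then $K_n\subset L$.
\item If $L$ meets both $D_\alpha$ and $X-D_\alpha$ then $D_\alpha\subset L$.
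\item If $L$ meets both $C$ and $D$ then $L=X$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $L$ is closed, a point $x$ belongs to $L$ provided $\pi_S(x)\in\pi_S(L)$ for every
finite nonempty $S\subset\omega_1$. Fix such an $S$.

(a) The subcontinuum $\pi_S(L)$ of $X(S)$ contains both endpoints of $K_n(S)$. By Lemma
\ref{ray}(a) it contains $K_n(S)$, and so contains $\pi_S(x)$ for each $x\in K_n$.

(b) Let $x\in D_\alpha$ and $T=(S\cap\alpha)\cup\{\alpha\}$. The subcontinuum $\pi_T(L)$
meets both $R(T)$ and $X(T)-R(T)$, and $\pi_T(x)$ lies in the latter set. By Lemma
\ref{ray}(b) some $y\in L$ agrees with $x$ on $T$. Both $x$ and $y$ equal $\infty$ from
$\alpha$ onwards, so they also agree on $S$.

(c) By (b) the continuum $L$ contains $D_\alpha$ for all large $\alpha$. So it contains the
dense set $D$.
\end{proof}

Let $Y$ be the continuum obtained from $X$ by gluing $\hat1\in C$ to $\widehat\infty\in D$.
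Write $g:X\to Y$ for the quotient map, and put $z=g(\hat1)=g(\widehat\infty)$ and
$c=g(\hat0)$.

\begin{claim}\label{lift}
For each proper subcontinuum $M\subset Y$, each of $g^{-1}(M)\cap C$ and $g^{-1}(M)\cap D$
is empty or a continuum.
\end{claim}

\begin{proof}
The set $P=g^{-1}(M)$ is compact and is not all of $X$. By Claim \ref{forced}(c) each of
its components lies in $C$ or in $D$. If $z\notin M$ then $P$ is homeomorphic to $M$, so
there is just one component and we are done.

Suppose $z\in M$. If some component of $P$ missed both $\hat1$ and $\widehat\infty$, then by
(II) so would some nonempty clopen subset $U$ of $P$. But then $g(U)$ and $g(P-U)$ would
partition $M$ into two nonempty closed sets. Hence $P\cap C$ is the component of $\hat1$
and $P\cap D$ is the component of $\widehat\infty$.
\end{proof}

\begin{theorem}\label{exists}
$Y$ is a Bellamy continuum and $c$ is a strong non-cut point of $Y$.
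\end{theorem}

\begin{proof}
If two proper subcontinua covered $Y$, then Claim \ref{lift} would make $D$ a union of two
compact sets. This is impossible since $D$ is a dense proper subset of $X$. So $Y$ is
indecomposable.

The continua $g(K_n)$ and $g(D_\alpha)$ all contain $z$. So the sets
$g(K_n)\cup g(D_\alpha)$ form an upward directed family of continua, and by Claim
\ref{union} their union is $Y-c$. Any two points of $Y-c$ lie in one member of this family.
Thus $c$ is a strong non-cut point.

The same family joins each point of $Y-c$ to $z$ by a proper subcontinuum. The arc
$\{g(\hat t):0\le t\le1\}$ does this for $c$. So any two points of $Y$ lie in a union of two
proper subcontinua through $z$. That union is a continuum, and is proper by
indecomposability. Hence $Y$ has exactly one composant.
\end{proof}

\section{The Weak Cut Points}

It remains to rule out a second strong non-cut point. We work first in $X$.

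\begin{claim}\label{cut}
Let $b\in X-\hat0$, and let $E$ be whichever of $C$ and $D$ contains $b$. There are distinct
$u,v\in E-b$ such that every subcontinuum of $X$ containing $u$ and $v$ contains $b$.
\end{claim}

\begin{proof}
Suppose $E=C$. By Claim \ref{union} we have $b\in K_n$ for all large $n$. The numbers $h_n$
are pairwise distinct, so we can choose such an $n$ with $u=\hat h_{n-1}$ and $v=\hat h_n$
both different from $b$. Apply Claim \ref{forced}(a).

Suppose $E=D$, say $b\in D_\alpha$. Take any $u\in D_\alpha-b$. Let $v\in D-D_\alpha$ be the
sequence with $v_\beta=0$ for $\beta\le\alpha$ and $v_\beta=\infty$ for $\beta>\alpha$.
Apply Claim \ref{forced}(b).
\end{proof}

\begin{theorem}
The Bellamy continuum $Y$ has exactly one strong non-cut point.
\end{theorem}

\begin{proof}
By Theorem \ref{exists} we need only show that $g(b)$ is a weak cut point for each
$b\in X-\hat0$. Take $E$, $u$ and $v$ from Claim \ref{cut}. Since $g$ is injective on $E$,
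the points $g(u)$, $g(v)$ and $g(b)$ are distinct. Suppose a subcontinuum $M\subset Y$
contains $g(u)$ and $g(v)$ but misses $g(b)$. Then $M$ is proper, so $g^{-1}(M)\cap E$ is a
continuum by Claim \ref{lift}. It contains $u$ and $v$ but misses $b$, contrary to Claim
\ref{cut}.
\end{proof}

\end{document}
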